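\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\eb{\varepsilon}
\def\Dt{\partial_t}
\def\divv{\operatorname{div}}
\def\rot{\operatorname{curl}}
\def\B{\mathcal B}
\def\M{\mathcal M}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Density-dependent Euler equations]{Sharp $L^p$ theory for the density-dependent Euler equations in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q31, 35A01, 35A02}
\keywords{Inhomogeneous Euler equations, infinite energy solutions, pressure estimates, non-existence, non-uniqueness}

\begin{abstract}
We find all exponents $p>2$ for which the incompressible Euler equations with variable density are locally solvable in the Besov spaces $B^s_{p,r}(\R^d)$, when the energy may be infinite and the density may be far from constant. Every datum has a solution if and only if $p\le3d$. Uniqueness holds for all data, with no normalization of the pressure, if and only if $p\le d$. We also obtain the sharp existence condition when the velocity and the density gradient have different integrability. The non-existence result extends to the Navier--Stokes equations.
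\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the Euler system for an incompressible fluid of variable density in $\R^d$, $d\ge2$:
\begin{equation}\label{E}
\begin{cases}
\Dt\rho+u\cdot\nabla\rho=0,\quad \rho(\Dt u+u\cdot\nabla u)+\nabla\Pi=0,\\
\divv u=0,\quad (\rho,u)\big|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
It models, for example, a mixture of ideal liquids of different densities, see \cite{L}. In contrast to the homogeneous case, the pressure solves an equation with variable coefficients,
\begin{equation}\label{P}
\divv(a\nabla\Pi)=-\divv(u\cdot\nabla u),\qquad a:=1/\rho.
\end{equation}

The local theory in bounded domains and in $L^2$-based spaces is classical, see \cite{BV,CL,D06}. Danchin \cite{D10} developed it in the spaces $B^s_{p,r}(\R^d)$, $1<p<\infty$, and Danchin and Fanelli \cite{DF} treated $p=\infty$; see also \cite{FM} for Besov--Herz spaces. For general densities, both \cite{D10} and \cite{DF} control the low frequencies of $\nabla\Pi$ by the Lax--Milgram theorem. They therefore need $u\cdot\nabla u\in L^2$, which holds for Lipschitz velocities of finite energy or in $W^{1,4}$, see \cite[Theorems 1 and 3]{DF}. The remaining results of \cite{D10} require a density close to a constant.

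For constant density no such restriction appears, and even non-decaying data are allowed \cite{PP,GIM}. The obstacle in \eqref{P} is that the Calder\'on--Zygmund estimate may fail for $p$ far from $2$, see Meyers \cite{M}. Smoothness of $a$ does not remove it, since a smooth coefficient can look rough on large scales. As far as we know, the solvability of \eqref{E} in $B^s_{p,r}$ for $p>4$ and general densities has remained open.

We answer this question in a slightly wider setting. Throughout the paper,
\[
2<p\le q\le\infty,\quad 1\le r\le\infty,\quad\text{and either } s>1+\tfrac dq\ \text{ or }\ s=1+\tfrac dq>1,\ r=1.
\]
Put $\B^\gamma:=B^\gamma_{q,r}(\R^d)$ and $X:=L^p\cap\B^s$. The data are called \emph{admissible} if
\[
0<\rho_*\le\rho_0\le\rho^*<\infty,\qquad\nabla\rho_0\in\B^{s-1},\qquad u_0\in X,\qquad\divv u_0=0.
\]
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{E} with bounded $\rho$ such that
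\[
u,\nabla\Pi\in L^\infty(0,T;X),\qquad\nabla\rho\in L^\infty(0,T;\B^{s-1}).
\]
Existence is governed by the inequality
\begin{equation}\label{C}
\Big(1-\frac2p\Big)\frac{q-d}{q-2}\le\frac dp+\frac dq,
\end{equation}
where $\frac{q-d}{q-2}:=1$ for $q=\infty$.

\begin{theorem}\label{main}
\textup{(i)} If \eqref{C} holds, then for all admissible data there are $T>0$ and a unique strong solution on $[0,T]$ with $\Pi\in L^\infty(0,T;BMO)$.

\textup{(ii)} If $p\le d$, every strong solution satisfies this condition on $\Pi$. If $p>d$, there are smooth admissible data with $u_0=0$ which have a strong solution with $u\not\equiv0$.

\textup{(iii)} If \eqref{C} fails, there are admissible data, with $\nabla\rho_0\in W^{k,q}$ and $u_0\in W^{k,p}$ for all $k$, which have no strong solution on any time interval.
\end{theorem}

The spaces of \cite{D10} correspond to $q=p$. Then $X=B^s_{p,r}$ and we obtain the following.

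\begin{corollary}
Let $q=p$. All admissible data have a local strong solution if and only if $p\le3d$. All of them have at most one strong solution if and only if $p\le d$.
\end{corollary}

For $q=\infty$, condition \eqref{C} becomes $p\le d+2$.

The number $3d$ can be explained informally as follows. If $P$ is the pressure of the homogeneous fluid, then $\Pi-\rho P$ solves an equation whose source $P\nabla\log a$ is cubic and lies in $L^{p/3}$. On a ball of radius $R$ this source can create a pressure difference of order $R^{1-3d/p}$. A suitable density concentrates almost all of that difference on a small scale.

Section \ref{s2} lists the known facts that we use. In Section \ref{s3} we prove an $L^p$ estimate for the elliptic equation, combining the De Giorgi theorem and Campanato's comparison argument with the Fefferman--Phong inequality. Section \ref{s4} applies it to the pressure; the higher derivatives are estimated there as in \cite{DF}.

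Parts (i) and (ii) are proved in Section \ref{s5}. The normalization $\Pi\in BMO$ is taken from the theory of bounded homogeneous flows \cite{K,Co}. There it excludes uniform accelerations, whereas here it is needed even for decaying flows.

Part (iii) is proved in Section \ref{s6}. As in \cite{BL}, the data are a sum of distant blocks. Each block is tested against a singular solution of the kind found by Meyers \cite{M}, whose construction is postponed to the Appendix.

\section{Preliminaries I: Besov and Morrey spaces}\label{s2}

We begin with notation and known results. The norm of $L^l(\R^d)$ is $\|\cdot\|_l$, the conjugate exponent is $l'$, and $B_R$ is a ball of radius $R$. We put $\QQ:=\nabla\Delta^{-1}\divv$, $\PP:=1-\QQ$ and $(\rot v)_{ij}:=\partial_jv_i-\partial_iv_j$, and sum over repeated indices. We fix a smooth $\theta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

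The following facts can be found in \cite[Chapter 2]{BCD} and \cite[Section 2]{DF}. We have $\B^{s-1}\subset L^q\cap L^\infty$, and $\B^\gamma\cap L^\infty$ is an algebra for $\gamma>0$. A bounded function with gradient in $\B^{s-1}$ is a multiplier in $\B^{s-1}$ and in $\B^s$. This class is preserved, with the corresponding bounds, by composition with functions that are smooth near the closure of the range. If $p<\infty$, then $\PP$ is bounded in $X$, and closed balls of $X$ are closed in $L^p$. Splitting into low and high frequencies gives, for $\gamma\in\R$ and $\delta>0$,
\begin{equation}\label{bes}
\|\nabla f\|_{\B^{\gamma+1}}\le C(\|\nabla f\|_p+\|\Delta f\|_{\B^\gamma}),\qquad
\|f\|_{\B^{s-1}}\le\delta\|f\|_{\B^s}+C_\delta\|f\|_p.
\end{equation}
If $\divv u=0$ and $\|u(t)\|_{\B^s}\le M$, then the equation $\Dt f+u\cdot\nabla f=g$ is uniquely solvable in $\B^s$ and
\begin{equation}\label{tr}
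\|f(t)\|_{\B^s}\le e^{CMt}\Big(\|f(0)\|_{\B^s}+\int_0^t\|g\|_{\B^s}\,d\tau\Big),
\end{equation}
see \cite[Theorems 3.14 and 3.19]{BCD}. The same estimate holds in Lebesgue spaces, without the exponential factor.

The Morrey space $\M$ is defined by the norm
\[
\|f\|_\M^2:=\sup_{B_R}R^{2-d}\int_{B_R}|f|^2\,dx,
\]
the supremum being over all balls. The H\"older and Poincar\'e inequalities give
\begin{equation}\label{emb}
\|f\|_\M\le C\|f\|_d,\qquad\|f\|_{BMO}\le C\|\nabla f\|_\M.
\end{equation}
We need the Fefferman--Phong inequality \cite{F} in the form proved in \cite{CF}: for $1<l<2$, $E\in\M$ and Schwartz functions $f$,
\begin{equation}\label{FP}
\|Ef\|_l\le C_l\|E\|_\M\|\nabla f\|_l.
\end{equation}

Finally, let $a$ be measurable with $0<a_*\le a\le a^*$. A function $h\in H^1_{loc}$ is \emph{$a$-harmonic} if $\divv(a\nabla h)=0$. By the De Giorgi theorem (see \cite[Chapter 4]{HL}), there are $\alpha,C>0$, depending only on $d$ and $a^*/a_*$, such that every $a$-harmonic function in $B_R$ satisfies, on concentric balls,
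\begin{equation}\label{DG}
\int_{B_{\tau R}}|\nabla h|^2\,dx\le C\tau^{d-2+2\alpha}\int_{B_R}|\nabla h|^2\,dx,\qquad0<\tau<1.
\end{equation}

\section{Preliminaries II: The elliptic equation}\label{s3}

Here we study the equation
\begin{equation}\label{ell}
\divv(a\nabla\pi)=\divv F\quad\text{in }\R^d,\qquad0<a_*\le a\le a^*.
\end{equation}
The constants of this section depend on $a$ only through $a_*$ and $a^*$. For $F\in L^2$, the \emph{energy solution} is the solution with $\nabla\pi\in L^2$. It is unique up to a constant, and $a_*\|\nabla\pi\|_2\le\|F\|_2$. The first lemma is standard.

\begin{lemma}\label{mor}
If $F\in L^2\cap\M$, the energy solution satisfies $\|\nabla\pi\|_\M\le C\|F\|_\M$. Every $a$-harmonic function in $BMO$ is constant.
\end{lemma}

\begin{proof}
Fix a center and put $e(R):=R^{2-d}\int_{B_R}|\nabla\pi|^2$. Let $h$ be $a$-harmonic in $B_R$ with $\pi-h\in H^1_0(B_R)$. Then $\int_{B_R}|\nabla(\pi-h)|^2\le C\int_{B_R}|F|^2$, and \eqref{DG} yields
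\[
e(\tau R)\le C\tau^{2\alpha}e(R)+C\tau^{2-d}\|F\|_\M^2.
\]
Fix $\tau$ with $C\tau^{2\alpha}\le1/2$. By iteration, $e(R)\le2^{-k}e(\tau^{-k}R)+C\|F\|_\M^2$. Since $e$ is bounded at infinity, we may let $k\to\infty$.

If $h\in BMO$ is $a$-harmonic, then $\nabla h\in\M$ by the Caccioppoli and John--Nirenberg inequalities. Letting $R\to\infty$ in \eqref{DG} with $\tau R$ fixed, we get $\nabla h=0$.
\end{proof}

For $p<\infty$, define $\vartheta\in(0,1]$ and $n\in[2,d]$ by
\[
\frac1p=\frac{1-\vartheta}2+\frac\vartheta q,\qquad\frac1n=\frac{1-\vartheta}2+\frac\vartheta d.
\]
Eliminating $\vartheta$, we find
\begin{equation}\label{n}
\frac1n-\frac1p=\frac1d\Big(1-\frac2p\Big)\frac{q-d}{q-2}.
\end{equation}

\begin{proposition}\label{key}
Let $p<\infty$, $\nabla a\in L^q\cap L^\infty$ and $F\in L^n\cap L^p\cap L^d$. Then \eqref{ell} has a solution $\pi\in H^1_{loc}\cap BMO$, unique up to a constant, and
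\begin{equation}\label{keyest}
\|\pi\|_{BMO}\le C\|F\|_d,\qquad
\|\nabla\pi\|_p\le C\big(\|F\|_p+\|\nabla a\|_q^\vartheta\|F\|_n\big).
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{mor}. Let first $F\in L^2\cap L^d$, and let $\pi$ be the energy solution. Lemma \ref{mor} and \eqref{emb} give $\|\nabla\pi\|_\M\le C\|F\|_d$, and hence the first bound in \eqref{keyest}.

Consider the linear map $F\mapsto V:=a\nabla\pi-\QQ F$. Clearly $\|V\|_2\le C\|F\|_2$. Moreover, $\divv V=0$, and $g:=\rot V$ is given by
\[
g_{ij}=\partial_ja\,\partial_i\pi-\partial_ia\,\partial_j\pi\in L^2.
\]
Thus $V\in H^1$ and $\Delta V_i=\partial_jg_{ij}$.

If $q=\infty$, Lemma \ref{mor} for the Laplacian gives
\[
\|V\|_{BMO}\le C\|g\|_\M\le C\|\nabla a\|_\infty\|F\|_d.
\]
If $q<\infty$, take a Schwartz function $\xi$ whose Fourier transform vanishes near the origin, and put $f:=\nabla\Delta^{-1}\xi$. Since $1<q'<2$, inequality \eqref{FP} applies:
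\[
\Big|\int V_i\,\xi\Big|=\Big|\int g_{ij}f_j\Big|
\le C\|\nabla a\|_q\|\nabla\pi\|_\M\|\nabla f\|_{q'}
\le C\|\nabla a\|_q\|F\|_d\|\xi\|_{q'}.
\]
Such $\xi$ are dense in $L^2\cap L^{q'}$, so $\|V\|_q\le C\|\nabla a\|_q\|F\|_d$.

We interpolate with the $L^2$ bound, using the Riesz--Thorin theorem or, for $q=\infty$, its $BMO$ version \cite{FS}. This gives $\|V\|_p\le C\|\nabla a\|_q^\vartheta\|F\|_n$, which implies the second bound in \eqref{keyest}. A general $F$ is the limit of $F\mathbf1_{\{|x|<j\}}$ in $L^n\cap L^p\cap L^d$, and \eqref{keyest} allows us to pass to the limit.
\end{proof}

\section{Estimates for the pressure}\label{s4}

We now solve \eqref{P} under condition \eqref{C}, which in particular implies $p<\infty$. In the Lebesgue estimates of this and the next section we replace $q$ by $\max\{q,d\}$. This is allowed because $\B^{s-1}\subset L^q\cap L^\infty$, and it preserves \eqref{C}. Put
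\[
\frac1l:=\frac1p+\frac1q,\qquad\frac1m:=\frac2p+\frac1q,\qquad Y:=L^l\cap L^p.
\]
By \eqref{n}, condition \eqref{C} says exactly that $m\le n$, while $q\ge d$ gives $n\le p$. H\"older's inequality therefore shows, also when $m<1$, that
\begin{equation}\label{mn}
\|F\|_n\le\|F\|_m+\|F\|_p,\qquad\|F\|_d\le\|F\|_m+\|F\|_\infty.
\end{equation}

Fix an admissible density $\rho_0=1/a_0$ and an $a_0$-harmonic function $h$ with $\nabla h\in L^p\cap L^\infty$. The main case is $h=0$; other choices will give non-uniqueness. Let $\mathcal E_M$ be the set of pairs $(a,u)$ with $1/\rho^*\le a\le1/\rho_*$, $\divv u=0$ and
\[
\|u\|_X+\|\nabla a\|_{\B^{s-1}}+\|a-a_0\|_Y\le M.
\]

\begin{proposition}\label{press}
For $(a,u)\in\mathcal E_M$, equation \eqref{P} has a solution $\Pi=\Pi(a,u)$ with $\Pi-h\in H^1_{loc}\cap BMO$, unique up to a constant. It satisfies
\begin{equation}\label{p1}
\|\nabla\Pi\|_X+\|\Pi-h\|_{BMO}\le C_M.
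\end{equation}
For two pairs in $\mathcal E_M$,
\begin{equation}\label{p2}
\|\nabla\Pi_1-\nabla\Pi_2\|_p\le C_M\big(\|u_1-u_2\|_p+\|a_1-a_2\|_Y\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $P:=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$, so that $\nabla P=-\QQ(u\cdot\nabla u)$. By the Calder\'on--Zygmund theorem, $P$ is bounded in $L^{p/2}$ and in $W^{1,k}$ for $p\le k<\infty$, hence also in $L^\infty$. The substitution $\Pi=h+P/a+\pi$ turns \eqref{P} into \eqref{ell} with
\[
F=P\nabla\log a-(a-a_0)\nabla h,\qquad\|F\|_m+\|F\|_\infty\le C_M.
\]
Proposition \ref{key} and \eqref{mn} give existence, uniqueness and the bound $\|\nabla\Pi\|_p+\|\Pi-h\|_{BMO}\le C_M$.

For the Besov norm we use, following \cite{DF}, the equation
\begin{equation}\label{lap}
\Delta\Pi=-\nabla\log a\cdot\nabla\Pi-a^{-1}\partial_iu_j\,\partial_ju_i.
\end{equation}
Since $a$ and $u$ are Lipschitz, the interior gradient estimate on unit balls shows that $\nabla\Pi\in L^\infty$. The right-hand side of \eqref{lap} then lies in $L^q$, so $\nabla\Pi\in\B^\gamma$ for $\gamma<1$. If $\nabla\Pi\in\B^\gamma$ with $0<\gamma\le s-1$, then \eqref{lap} and \eqref{bes} give $\nabla\Pi\in\B^{\gamma+1}$. After finitely many steps we reach $\nabla\Pi\in\B^s$, together with
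\[
\|\nabla\Pi\|_{\B^s}\le C_M(1+\|\nabla\Pi\|_{\B^{s-1}}).
\]
The last term is absorbed by the second inequality of \eqref{bes}. This proves \eqref{p1}.

Now take two pairs and write $\delta u:=u_1-u_2$, and similarly for the other quantities. We have $\nabla\delta P=-\QQ(\delta u\cdot\nabla(u_1+u_2))$, and so
\[
\|\delta P\|_{p/2}+\|\delta P\|_{W^{1,p}}\le C_M\|\delta u\|_p.
\]
The function $\delta\Pi-\delta P/a_1$ lies in $BMO$ and solves \eqref{ell} with the coefficient $a_1$ and the bounded source $F=\delta P\,\nabla\log a_1-\delta a\,\nabla\Pi_2$. By \eqref{p1},
\[
\|F\|_m+\|F\|_p\le C_M(\|\delta u\|_p+\|\delta a\|_Y),
\]
and \eqref{p2} follows from \eqref{keyest} and \eqref{mn}.
\end{proof}

\section{Existence, uniqueness and non-uniqueness}\label{s5}

In this section we prove the first two parts of Theorem \ref{main}. Part (i) is the case $h=0$ of the next statement.

\begin{theorem}\label{ex}
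Assume \eqref{C}, let the data be admissible, and let $h$ be as in Section \ref{s4}. Then for some $T>0$ there is a unique strong solution on $[0,T]$ with $\Pi-h\in L^\infty(0,T;BMO)$.
\end{theorem}

\begin{proof}
Put $M_0:=\|\PP\|_{X\to X}(\|u_0\|_X+1)$ and let $T\le1/M_0$. Denote by $\mathcal K$ the set of divergence free $u\in C([0,T];L^p)$ with $\sup_t\|u(t)\|_X\le M_0$. It is closed in $C([0,T];L^p)$. Given $u\in\mathcal K$, we solve in turn
\[
\Dt a+u\cdot\nabla a=0,\qquad\Dt v+u\cdot\nabla v=-a\nabla\Pi(a,u),\qquad(a,v)\big|_{t=0}=(a_0,u_0),
\]
and consider the map $u\mapsto\PP v$.

Let $\bar a_0$ be the low-frequency part of $a_0$. Both $a_0-\bar a_0$ and $\nabla\bar a_0$ lie in $\B^s$. Applying \eqref{tr} to $a-\bar a_0$, we bound $\nabla a$ in $\B^{s-1}$. Then $\Dt a=-u\cdot\nabla a$ is bounded in $Y$. Hence $(a(t),u(t))\in\mathcal E_M$ with $M$ independent of $u$ and $T$. By \eqref{p1} and \eqref{tr},
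\[
\|v(t)\|_X\le e^{CM_0T}(\|u_0\|_X+C_MT),
\]
so $\PP v\in\mathcal K$ if $T$ is small.

For two elements of $\mathcal K$, the differences satisfy
\begin{align*}
(\Dt+u_1\cdot\nabla)\delta a&=-\delta u\cdot\nabla a_2,\\
(\Dt+u_1\cdot\nabla)\delta v&=-\delta u\cdot\nabla v_2-\delta a\,\nabla\Pi_2-a_1\nabla\delta\Pi.
\end{align*}
Together with \eqref{p2}, this gives
\begin{equation}\label{dif}
\|\delta a(t)\|_Y\le C\int_0^t\|\delta u\|_p\,d\tau,\qquad
\|\delta v(t)\|_p\le C\int_0^t(\|\delta u\|_p+\|\delta a\|_Y)\,d\tau.
\end{equation}
For small $T$ the map is therefore a contraction, and it has a fixed point $u=\PP v$.

It remains to see that $z:=\QQ v$ vanishes. By \eqref{P}, $\QQ(u\cdot\nabla u+a\nabla\Pi)=0$, and so $\Dt z+\QQ(u\cdot\nabla z)=0$. Since $z$ is a gradient, $u\cdot\nabla z=\nabla(u\cdot z)-z_j\nabla u_j$. Consequently,
\[
\Dt z+u\cdot\nabla z=\PP(u\cdot\nabla z)=-\PP(z_j\nabla u_j),\qquad z(0)=0.
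\]
Gronwall's inequality in $L^p$ gives $z=0$. Thus $(1/a,u,\Pi)$ is a strong solution.

Any solution in the stated class has $\nabla\Pi=\nabla\Pi(a,u)$. Two such solutions satisfy \eqref{dif} with $\delta v=\delta u$, and therefore coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(ii)}]
If $p\le d$, then $X\subset L^d$ and the claim follows from \eqref{emb}.

Let $p>d$. Decreasing $p$ and $q$ and increasing $s$ sufficiently only shrinks the class of solutions. So we may assume that $d<p=q\le3d$.

On the unit sphere consider the weight $\omega:=\exp(N\hat x_1^2)$, where $\hat x:=x/|x|$. Write the first positive eigenvalue of $-\omega^{-1}\divv_S(\omega\nabla_S\,\cdot\,)$ as $\mu(\mu+d-2)$ with $\mu>0$, and let $\phi$ be an eigenfunction. Then $\int\omega\phi=0$, and $|x|^\mu\phi(\hat x)$ is $\omega$-harmonic away from the origin. The test function $\hat x_1$ gives
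\[
\mu(\mu+d-2)\le\int\omega\,(1-\hat x_1^2)\Big/\int\omega\,\hat x_1^2\longrightarrow0\qquad\text{as }N\to\infty.
\]
Fix $N$ with $(1-\mu)p>d$ and put
\[
a_0:=\omega^{1-\theta(|x|)},\qquad h_1:=(1-\theta(|x|))|x|^\mu\phi(\hat x).
\]
Then $\nabla a_0\in W^{k,p}$ for all $k$, and $\nabla h_1\in L^p$.

The function $\divv(a_0\nabla h_1)$ is smooth and compactly supported. Its mean is zero because $\int\omega\phi=0$, so it equals $\divv F$ with $F\in C_0^\infty$. Let $\pi$ be the corresponding solution from Proposition \ref{key}. Then $h:=h_1-\pi$ is $a_0$-harmonic and $\nabla h\in L^p$; the interior gradient estimate also gives $\nabla h\in L^\infty$. Since $h_1\notin BMO$, we have $h\notin BMO$.

Apply Theorem \ref{ex} with this $h$ and with $u_0=0$. If $u$ vanished identically, then $\Pi$ would be constant in $x$, which contradicts $\Pi-h\in BMO$.
\end{proof}

\section{Non-existence}\label{s6}

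We turn to part (iii) of Theorem \ref{main}. Viscosity does not affect the argument, so we consider, for $\nu\ge0$,
\begin{equation}\label{NS}
\Dt\rho+\divv(\rho u)=0,\quad\Dt(\rho u)+\divv(\rho u\otimes u)+\nabla\Pi=\nu\Delta u,\quad\divv u=0.
\end{equation}
The equations and the initial conditions are understood weakly. The momentum equation is tested only with compactly supported divergence free fields, so nothing is assumed about the pressure.

\begin{theorem}\label{non}
Suppose that \eqref{C} fails. There are admissible data, with $\nabla\rho_0\in W^{k,q}$ and $u_0\in W^{k,p}$ for all $k$, such that for no $T>0$ and $\nu\ge0$ does \eqref{NS} have a solution with bounded $\rho$ and
\begin{equation}\label{class}
u\in L^\infty(0,T;L^p\cap W^{1,q}\cap W^{1,\infty}),\qquad
\nu u\in L^\infty(0,T;W^{2,p}\cap W^{2,\infty}).
\end{equation}
\end{theorem}

The proof relies on the following lemma, which is proved in the Appendix. Let
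\[
\sigma(y):=\min_\pm|(y_1\mp5,y_2)|
\]
be the distance from $y\in\R^d$ to two parallel planes of codimension two.

\begin{lemma}\label{sing}
For every $N>0$ there are a number $\mu=\mu(N)\in(0,1)$, with $\mu(N)\to0$ as $N\to\infty$, and functions $b$ and $H\in W^{1,1}_{loc}(\R^d)$, smooth where $\sigma>0$ or $|y|>9$, with the following properties.
\begin{enumerate}
\item $0\le b\le N$, $b=0$ for $|y|\ge9$, and $|\nabla^jb|\le C_j\sigma^{-j}$.
\item $|\nabla^jH|\le C_j\sigma^{-\mu-j}$ for $|y|\le10$ and $j\ge1$.
\item $|\nabla^jH|\le C_j|y|^{-d-j}$ for $|y|\ge10$ and $j\ge0$.
\item $\divv(e^b\nabla H)=0$ in $\mathcal D'(\R^d)$, and $\partial_1H\not\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{non}]
Since \eqref{C} fails, $\beta:=\frac{q-d}{q-2}\in(0,1]$, and we can fix $N$ so that
\begin{equation}\label{mu}
\beta\Big(1-\frac2p-\mu\Big)>\frac dp+\frac dq.
\end{equation}
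As before, let $\frac1m:=\frac2p+\frac1q$. Inequality \eqref{mu} implies $\mu<1-\frac2m$. Hence $q\ge p>4$ and $\nabla H\in L^1\cap L^{m'}$.

Fix a closed ball $D$ on which $\sigma>0$ and $\partial_1H\ne0$. Choose smooth functions $\chi,\tilde\chi$ supported in $D$, with $0\le\chi\le1$, $\chi\not\equiv0$, and $\tilde\chi=1$ near the support of $\chi$. We write $f^R(x):=f(x/R)$.

\emph{Step 1. One block.} For $0<\eb\le1/2$ and $R>1$, set
\[
\kappa:=\eb^{-2}R^{-\beta},\quad\eta:=\eb^3R^{-d/q},\quad A:=R^{d/m'},\quad K:=R^{d/p'}\kappa^{1-2/p-\mu}.
\]
Note that $\kappa R\ge\eb^{-2}$. By \eqref{mu}, the ratio $K/A=R^{d/p+d/q}\kappa^{1-2/p-\mu}$ tends to zero as $R\to\infty$. We choose $R=R(\eb)$ so large that
\begin{equation}\label{R}
K\le\eb^{12}A,\qquad R^{-1}\le\eb^3,\qquad2\kappa<\min\{1,\min_D\sigma\}.
\end{equation}
All constants below are independent of $\eb$. With $\Theta:=\theta(\sigma/\kappa)$, define
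\begin{gather*}
\varphi:=RH^R,\qquad\bar\rho:=\exp\big(-(1-\Theta^R)b^R\big),\qquad
\rho_\eb:=\bar\rho\,(1+\eta\chi^R\cos\varphi),\\
\psi:=\eb R^{-d/p}\tilde\chi^R\,(1+\sin\varphi)\sin x_2,\qquad
u_\eb:=(\partial_2\psi,-\partial_1\psi,0,\dots,0).
\end{gather*}
Then $\frac12e^{-N}\le\rho_\eb\le2$, and $\rho_\eb-1$ and $u_\eb$ belong to $C_0^\infty$.

Let $j\ge1$. We have $|\nabla^j\bar\rho|\le C_j(R\sigma^R)^{-j}$, and this derivative vanishes unless $\sigma^R\ge\kappa$ and $|x|\le9R$. Therefore $\|\nabla^j\bar\rho\|_\infty\le C_j\eb^2$ and
\[
\|\nabla^j\bar\rho\|_q\le C_jR^{d/q-1}\kappa^{2/q-1}=C_j\eb^{2-4/q}\le C_j\eb.
\]
On $RD$ we have $|\nabla^j\varphi|\le C_jR^{1-j}$. It follows that, for every $k$,
\begin{equation}\label{small}
\|\nabla\rho_\eb\|_{W^{k,q}\cap W^{k,\infty}}+\|u_\eb\|_{W^{k,p}\cap W^{k,\infty}}\le C_k\eb.
\end{equation}

The test field of the block is $\Phi:=(e^b\nabla H)^R$, and $\Psi:=(1-\Theta^R)\Phi$ is its smooth part. Integrating the bounds of Lemma \ref{sing} in the two variables transversal to the singular planes, and using $\kappa R\ge1$, we get $\|\Phi\|_{m'}\le CA$ and
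\begin{equation}\label{K}
\|\Phi\|_{L^{p'}(\sigma^R\le2\kappa)}+\|\nabla\Psi\|_{p'}
+\big\||\nabla\bar\rho|\,\Phi\big\|_{p'}+R^{d/p'-1}\le CK.
\end{equation}
Finally, choose $L=L(\eb)$ so that $\{|x|<L\}$ contains $RD$ and the support of $\rho_\eb-1$, and so that $\|\Phi\|_{L^{p'}(|x|\ge L)}\le K$.

\emph{Step 2. The data.} Let $\eb_j:=2^{-j}$, $j\ge j_0\ge1$. Take points $x^j$ such that the balls of radii $L(\eb_j)$ centered at $x^j$ are disjoint, and put
\[
\rho_0:=1+\sum_j\big(\rho_{\eb_j}(\cdot-x^j)-1\big),\qquad u_0:=\sum_ju_{\eb_j}(\cdot-x^j).
\]
By \eqref{small}, these data have the required regularity.

Fix $j$, move $x^j$ to the origin and write $\eb=\eb_j$. Let $\Omega:=\{\sigma^R\le2\kappa\}\cup\{|x|\ge L\}$. This set does not meet $RD$, and $\|\Phi\|_{L^{p'}(\Omega)}\le CK$. Outside $\Omega$ we have $\rho_0=\rho_\eb$, $\Psi=\Phi$ and $\bar\rho\,\Phi=\nabla\varphi$, while $|\nabla\varphi|\le|\Phi|$ everywhere. With $G:=\varphi+\eta\chi^R\sin\varphi$, estimate \eqref{K} therefore gives
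\begin{gather}
\|\rho_0\Phi-\nabla G\|_{p'}\le CK,\label{G}\\
\|\nabla\rho_0\otimes\Psi+\eta\chi^R\sin\varphi\,\nabla\varphi\otimes\nabla\varphi\|_{p'}\le CK.\label{osc}
\end{gather}

\emph{Step 3. Testing the equation.} Suppose that a solution satisfying \eqref{class} exists, with $T\le1$. From now on the constants may depend on it. The density is transported by a Lipschitz flow, so
\[
\|\nabla\rho(t)\|_\infty\le C,\qquad\|\rho(t)-\rho_0\|_p\le Ct.
\]
Put $w(t):=u(t)-u_0$ and $S(t):=\int_0^t(\rho u\otimes u-\nu\nabla u)\,d\tau$. For almost every $t$, the momentum equation provides a function $\Lambda$ such that
\begin{equation}\label{mom}
\rho_0w+\nabla\Lambda=f:=-(\rho(t)-\rho_0)u(t)-\divv S(t).
\end{equation}
Here $\|f\|_p+\|S\|_p\le Ct$, and $w$ and $\nabla\Lambda$ are bounded in $L^p\cap L^\infty$.

The field $\Phi$ is integrable and divergence free, and $\Lambda$ is Lipschitz. Cutting off at infinity, we get $\int\Phi\cdot\nabla\Lambda=0$. In the same way $\int w\cdot\nabla G=0$, since $\nabla G\in L^1$ and $G=O(|x|^{-d})$. Hence \eqref{mom} and \eqref{G} give $|\int f\cdot\Phi|\le CK$. By \eqref{K}, we may replace $\Phi$ by $\Psi$ in this bound, and also $|\int\divv S\cdot\Psi|\le C\|S\|_p\|\nabla\Psi\|_{p'}\le CK$. Using the transport equation for $\rho$, we arrive at
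\[
\Big|\int_0^t\!\!\int\big(u(\tau)\cdot\nabla\rho(\tau)\big)\big(u(t)\cdot\Psi\big)\,dx\,d\tau\Big|\le CK.
\]
We replace $\rho(\tau)$ by $\rho_0$ in the inner integral. After an integration by parts, the error is at most
\[
C\|\rho(\tau)-\rho_0\|_p\big(\|u(\tau)\|_p\|\nabla u(t)\|_q\|\Phi\|_{m'}+\|\nabla\Psi\|_{p'}\big)\le C\tau A.
\]
Now \eqref{osc} yields
\begin{equation}\label{up}
\eta\Big|\int_0^tI(\tau,t)\,d\tau\Big|\le C(K+t^2A),
\end{equation}
where
\[
I(\tau,t):=\int\chi^R\sin\varphi\,\big(u(\tau)\cdot\nabla\varphi\big)\big(u(t)\cdot\nabla\varphi\big)\,dx.
\]

\emph{Step 4. The increment $w$ hardly oscillates.} Let $t\le\eb^3$ and $\lambda:=R^{d/2-d/p}$, so that $\|g\|_{L^2(RD)}\le C\lambda\|g\|_p$ for every $g$. The function $c:=\tilde\chi^R/\rho_0$ satisfies
\[
|\nabla c|+|\nabla\tilde\chi^R|\le C(\eta+R^{-1})\le C\eb^3.
\]
By \eqref{mom}, $\tilde\chi^Rw=cf-c\nabla\Lambda$. We split this field as $w_1+w_2$ with $w_1:=\PP(cf)$. Then $\divv w_2=w\cdot\nabla\tilde\chi^R$ and $|\rot w_2|\le C|\nabla c||\nabla\Lambda|$. Consequently,
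\begin{equation}\label{w}
\|w_1\|_2+\|\nabla w_2\|_2\le C\eb^3\lambda,\qquad\|w_2\|_2\le C\lambda.
\end{equation}

\emph{Step 5. Evaluation of $I$.} Let $\tau,t\le\eb^3$ be times at which \eqref{mom} holds. On the support of $\chi^R$ we have $u=u_0+w_1+w_2$ and
\[
u_0\cdot\nabla\varphi=\eb R^{-d/p}\,\partial_1\varphi\,(1+\sin\varphi)\cos x_2.
\]
By \eqref{w}, the terms of $I$ that contain $w_1$ are $O(\eb^3\lambda^2)$. The other terms form a finite sum of integrals
\[
\int e^{i(k_1\varphi+k_2x_2)}Z\,dx,\qquad k_1,k_2\in\mathbb Z.
\]
Each $Z$ is a fixed smooth function of $x/R$, supported in $RD$, multiplied by two factors. Each factor is either the constant $\eb R^{-d/p}$ or a component of $w_2(\tau)$ or $w_2(t)$. By \eqref{w} and \eqref{R},
\[
\|\nabla Z\|_1+R^{-1}\|Z\|_1\le C\eb^3\lambda^2.
\]

On $RD$ the derivative $\partial_1\varphi$ is bounded away from zero, and $|\nabla^2\varphi|\le C/R$. We integrate by parts in $x_1$ if $k_1\ne0$, and in $x_2$ if $k_1=0\ne k_2$. This shows that every integral with $(k_1,k_2)\ne(0,0)$ is $O(\eb^3\lambda^2)$.

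The terms quadratic in $w_2$ have $k_1=\pm1$, and those linear in $w_2$ have $k_2=\pm1$. So only the term quadratic in $u_0$ has a zero mode. The constant Fourier coefficient of $\sin\varphi\,(1+\sin\varphi)^2\cos^2x_2$, as a function of $(\varphi,x_2)$, is $1/2$. Thus
\[
I(\tau,t)=\lambda^2\big(c_0\eb^2+O(\eb^3)\big),\qquad c_0:=\frac12\int\chi\,(\partial_1H)^2\,dy>0.
\]

Since $\eta\lambda^2=\eb^3A$, estimates \eqref{up} and \eqref{R} give
\[
t\eb^5(c_0-C\eb)\le C(\eb^{12}+t^2).
\]
For large $j$ we can take $t\in(\eb^6,2\eb^6)$, and then $c_0\le C\eb_j$. Letting $j\to\infty$, we reach a contradiction. This proves Theorem \ref{non} and, with it, Theorem \ref{main} (iii).
\end{proof}

\begin{remark}
For $p=q=\infty$, condition \eqref{mu} holds for every $N>0$. Taking $N$ small and then $j_0$ large, we make $\rho_0-1$ and $u_0$ as small as we wish in any fixed $W^{k,\infty}$. So the local theory for smooth bounded data, known for constant density \cite{PP,GIM}, breaks down arbitrarily close to the state of rest.

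For $p<\infty$, Theorem \ref{non} concerns solutions that stay in the class \eqref{class}. It says nothing about solutions that leave this class instantly.
\end{remark}

\section{Appendix. The singular test field}

It remains to construct the functions used in Section \ref{s6}.

\begin{proof}[Proof of Lemma \ref{sing}]
Let $(\varrho,\alpha)$ be polar coordinates in the $(y_1,y_2)$-plane, and put $\omega:=e^{N\cos^2\alpha}$. Let $\mu^2$, with $\mu>0$, be the first positive eigenvalue of the periodic problem $-(\omega\phi')'=\mu^2\omega\phi$, and let $\phi$ be an eigenfunction. Testing with $\cos\alpha$ gives
\[
\mu^2\le\int\omega\sin^2\alpha\,d\alpha\Big/\int\omega\cos^2\alpha\,d\alpha.
\]
The right-hand side is less than $1$ and tends to $0$ as $N\to\infty$.

The function $U:=\varrho^{-\mu}\phi(\alpha)$ belongs to $W^{1,1}_{loc}$ and satisfies $\divv(\omega\nabla U)=0$ for $\varrho>0$. This identity also holds in $\mathcal D'(\R^d)$. Indeed, $\int\omega\phi\,d\alpha=0$, so for any test function the boundary term on $\{\varrho=\delta\}$ is $O(\delta^{1-\mu})$.

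Put $b_0:=N\theta(|y|/2)\cos^2\alpha$ and $H_0:=\theta(|y|)U$. The functions $\omega$ and $U$ are homogeneous of degrees $0$ and $-\mu$, and therefore
\[
g_0:=\divv(e^{b_0}\nabla H_0)=\omega U\Big(\Delta[\theta(|y|)]-\frac{2\mu\,\theta'(|y|)}{|y|}\Big).
\]
Thus $g_0$ has compact support and zero mean, and $|\nabla^jg_0|\le C_j\varrho^{-\mu-j}$.

Let $z:=(5,0,\dots,0)$. Define even functions $b,H_1,g$ from $b_0,H_0,g_0$ by the rule $f_0\mapsto f_0(y-z)+f_0(-y-z)$. The two copies have disjoint supports. Hence $b$ satisfies (1), and $\divv(e^b\nabla H_1)=g$.

The field $F:=\nabla\Delta^{-1}g$ is bounded, because $\int_{B_R}|g|\le CR^{d-\mu}$ and $\mu<1$. It is $O(|y|^{-d})$ at infinity, because $g$ has zero mean. So $F\in L^2\cap L^d$. By Lemma \ref{mor}, the energy solution of $\divv(e^b\nabla\pi)=g$ has $\nabla\pi\in L^2\cap\M$, and by uniqueness it is even. We set $H:=H_1-\pi$. Then $\divv(e^b\nabla H)=0$ in $\mathcal D'(\R^d)$.

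Let $|y|\le10$ and $\sigma(y)>0$. Rescale the ball of radius $\sigma(y)/2$ about $y$ to unit size. The coefficient and the right-hand side then have uniformly bounded derivatives, and the Dirichlet integral of $\pi$ is at most $\|\nabla\pi\|_\M^2$. Interior estimates give $|\nabla^j\pi|\le C_j\sigma^{-j}$ for $j\ge1$, which proves (2).

For $|y|>9$ the function $H$ is harmonic, with square integrable gradient. We expand it in spherical harmonics and normalize $\pi$ so that the constant term vanishes. The monopole term is absent since the flux of $e^b\nabla H$ through large spheres is zero. The dipole term is absent since $H$ is even. This proves (3).

Finally, $\sigma|\nabla H_1|$ is unbounded near $z$ while $\sigma|\nabla\pi|$ is bounded, so $H\not\equiv0$. Since $H$ vanishes at infinity, it follows that $\partial_1H\not\equiv0$.
\end{proof}

\end{document}
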